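# Weak inverses in strict ω-categories

Claude

*Autonomous unpublished manuscript*

*Abstract.* A cell of a strict ω-category may be invertible on the nose, or only an equivalence in the coinductive sense. We determine when weak inverses can be replaced by strict ones. If all cells of positive dimension are equivalences, then the ω-category is weakly equivalent to a strict ω-groupoid, and the two kinds of groupoid have the same homotopy theory. By contrast, for every $m\ge1$ there is an $(m+2)$-category whose cells above dimension $m$ are equivalences, and which is not weakly equivalent to any ω-category in which they are invertible. We then use a cellular localisation to show that a category has a polygraphic resolution with finitely many generators in each dimension if and only if it has finite derivation type and is of type $\mathrm{FP}_\infty$. In particular, every monoid with a finite convergent presentation has such a resolution.

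**Contents**

1. Background on strict ω-categories
2. Localisation and unfolding
3. Strictification of inverses
4. Resolutions of finite type
5. Outlook and conjectures

## Introduction

Let $m\in\mathbb N$. All ω-categories and functors in this article are strict. There are two ways to ask that the cells of an ω-category be invertible above dimension $m$, and each has its own literature.

The first asks for inverses up to equality. For $m=0$ this gives the ω-groupoids, which Brown and Higgins identified with crossed complexes [BH81]. For $m=1$ it gives the setting of Guiraud and Malbos's higher-dimensional rewriting [GM12]. This condition is algebraic, but it is not invariant under the weak equivalences of the folk model structure [LMW10].

The second asks for inverses up to higher cells, which have inverses up to higher cells, and so on. Such cells are called *equivalences* [Che07, OR24]. This condition is invariant. It is the kind of invertibility used by Kapranov and Voevodsky [KV91], and it underlies the marked model structures of Henry and Loubaton [HL25].

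**Definition.** *An ω-category is an $(\omega,m)$-category if its cells of dimension $>m$ are invertible. It is a quasi-$(\omega,m)$-category if they are equivalences. For $m=0$, we speak of ω-groupoids and quasi-groupoids.*

Does the second notion give anything new, up to weak equivalence? Simpson showed that 3-dimensional quasi-groupoids miss the 3-type of the 2-sphere [Sim98]. Ara compared them with strict groupoids in the simply connected 3-dimensional case, and left the general comparison open [Ara13]. We know of no later answer, for $m=0$ or above. Recent work on semi-strictification [CH25] and on coinductive equivalences in weak models [ORW26] addresses other comparisons. Our first theorem gives the complete answer.

**Theorem A.** *Let $m\in\mathbb N$ and $n\in\mathbb N\cup\{\omega\}$. The following are equivalent:*

- (a) *every $n$-category which is a quasi-$(\omega,m)$-category is weakly equivalent to an $(\omega,m)$-category;*
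- (b) *$m=0$ or $n\le m+1$.*

*Moreover, the inclusion of ω-groupoids into quasi-groupoids is an equivalence of homotopy theories.*

Thus the groupoids of Kapranov and Voevodsky model exactly what crossed complexes model. The counterexample for $m=1$ lies inside the 3-category of 2-categories.

### Inverses in polygraphic resolutions

Métayer's polygraphic resolutions are cofibrant replacements in the category of all ω-categories [Mét03]. In the programme of Lafont and Métayer [Laf07, LM09], one expects a monoid with a finite convergent presentation to have such a resolution with finitely many generators in each dimension. Guiraud and Malbos proved this for a different kind of resolution, in which strict inverses are freely adjoined above dimension 1 [GM12]. To our knowledge, the original statement has remained open. We prove it, and characterise the categories for which its conclusion holds.

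**Theorem B.** *A small category has a polygraphic resolution of finite type if and only if it has finite derivation type and is of type $\mathrm{FP}_\infty$. In particular, this holds for every category with a finite convergent presentation.*

The tool comes from Chanavat and Hadzihasanovic [CH24], who turn a cell of a diagrammatic set into an equivalence by attaching a left inverse, a right inverse and two invertors, and repeating the process on the invertors. The same tower appears for the walking equivalence in [OR24, HLOR25]. It is infinite, but finite in each dimension. We can therefore kill homotopy groups by cells, as Wall does for CW complexes [Wal65], without leaving the free ω-categories of finite type.

One might try simply to replace the strict inverses of [GM12] with these towers. However, that replacement can change the homotopy type (Corollary 3.10). Our proof goes through a Hurewicz theorem, which rests on the case $m=0$ of Theorem A.

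### Structure of the article

Section 1 lists the results that we quote. Section 2 sets up the localisation, and an unfolding construction which plays the role of covering spaces. Section 3 proves Theorem A: the positive half is Theorem 3.5, and the negative half is Theorem 3.9. Section 4 proves the Hurewicz theorem (Proposition 4.5) and Theorem B. Section 5 states two conjectures.

## 1. Background on strict ω-categories

**1.1** (Notation). We write $X_k$ for the set of $k$-cells of an ω-category $X$, and regard $X_k$ as a subset of $X_{k+1}$ through identities. The $j$-source and $j$-target are $s_j$ and $t_j$. The composite $x*_jy$ is defined when $t_jx=s_jy$, and we write $xy$ for $x*_0y$. The hom ω-categories are $X(p,q)$.

The left adjoint to the inclusion of $n$-categories is $\tau_n$. It keeps the cells of dimension $<n$, and identifies $n$-cells joined by a zigzag of $(n+1)$-cells. The left adjoint to the inclusion of $(\omega,m)$-categories is $L_m$, and we put $L=L_0$.

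**1.2** (Equivalence). The *equivalences* of $X$ form the largest family of $k$-cells, $k\ge1$, with the following property. For each $k$-cell $e\colon u\to v$ in the family, there are $k$-cells $e^L,e^R\colon v\to u$ and $(k+1)$-cells
$$e*_{k-1}e^L\to u,\qquad v\to e^R*_{k-1}e,$$
called *invertors*, which also belong to the family. We write $u\simeq v$ if there is an equivalence $u\to v$.

Asking for a single two-sided inverse gives the same notion [HLOR25], [FHM25, Section 3]. So the results of [LMW10, Section 4] apply.

**Proposition 1.3 —** *Let $X$ be an ω-category.*

1. *The relation $\simeq$ is an equivalence relation compatible with composition. Identities, whiskerings and composites of equivalences, and left and right inverses of equivalences, are equivalences. Functors preserve equivalences.*
2. *(Division.) Let $e\colon b\to b'$ be an equivalence of dimension $j$. Every $j$-cell $x\colon u\to b'$ satisfies $x\simeq w*_{j-1}e$ for some $w\colon u\to b$. If $r>j$ and $u,v$ are parallel $(r-1)$-cells with $(j-1)$-target $b$, then every $r$-cell $x\colon u*_{j-1}e\to v*_{j-1}e$ satisfies $x\simeq w*_{j-1}e$ for some $w\colon u\to v$.*

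*Proof.* See [LMW10, Section 4], in particular Proposition 4.4 and Lemma 4.6. ∎

**1.4** (Free ω-categories and connectivity). Let $\partial D^k\to D^k$ be the boundary inclusion of the $k$-globe. An ω-category is *free* if it is obtained from $\varnothing$ by attaching cells along these maps, that is, if it is generated by a polygraph. It has *finite type* if there are finitely many generators in each dimension. Attaching cells of dimension $>k$ does not change the $k$-cells.

A functor is *$k$-connected* if it has the right lifting property against $\partial D^j\to D^j$ for all $j\le k$. It is a *trivial fibration* if this holds for all $k$.

**1.5** (Weak equivalence). A functor $f\colon X\to Y$ is a *weak equivalence* if

1. every object of $Y$ is equivalent to one of the form $f(p)$, and
2. for all parallel $u,v$ in $X$, every cell $f(u)\to f(v)$ is equivalent to $f(z)$ for some $z\colon u\to v$.

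**Theorem 1.6 —** *The weak equivalences and trivial fibrations belong to a model structure on ω-categories in which every object is fibrant. A weak equivalence reflects $\simeq$ on parallel cells. The model structure transfers to ω-groupoids, so that $L$ is left Quillen and preserves weak equivalences between cofibrant objects.*

*Proof.* See [LMW10], [ABG+23, Proposition 20.1.14], and [AM11], respectively. ∎

*Remark 1.7 —* A trivial fibration reflects equivalences. Indeed, inverses and invertors can be lifted, so the cells that are sent to equivalences form a family with the property in 1.2.

**1.8** (Linearisation). The chain complex $\lambda X$ is generated in degree $k$ by symbols $[x]$ for $x\in X_k$. The relations are $[x*_jy]=[x]+[y]$ for $j<k$, and the differential is $\partial[x]=[t_{k-1}x]-[s_{k-1}x]$. If $X$ is free, then its generators form a basis of $\lambda X$.

**Theorem 1.9 —** *The functor $\lambda$ is left Quillen, so the homology $H^{\mathrm{pol}}_*(X)$ of $\lambda$ applied to a cofibrant replacement of $X$ is functorial in $X$. For a small category $C$, it is isomorphic to the homology of the nerve of $C$.*

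*Proof.* This is due to Guetta [Gue21], extending the case of monoids [LM09]. ∎

## 2. Localisation and unfolding

### 2.1. Localisation of free ω-categories

The next construction is that of [CH24, Section 2.4], with globes in place of atoms.

**2.1** (Localisation). Let $X$ be free, and let $S$ be a set of generators of positive dimension. For each $k$-cell $e\colon u\to v$ in $S$,

1. attach $k$-cells $e^L,e^R\colon v\to u$, then
2. attach $(k+1)$-cells $e*_{k-1}e^L\to u$ and $v\to e^R*_{k-1}e$.

Repeat this with $S$ replaced by the set of cells attached in the second step, and so on. The colimit is the free ω-category $\mathrm{Loc}_SX$.

**Lemma 2.2 —** *Let $X$ and $S$ be as above.*

1. *If $S$ is finite and $X$ has finite type, then so does $\mathrm{Loc}_SX$.*
2. *If all cells in $S$ have dimension $>k$, then $X$ and $\mathrm{Loc}_SX$ have the same $k$-cells.*
3. *A functor out of $X$ which sends $S$ to equivalences extends to $\mathrm{Loc}_SX$.*
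4. *If every generator of $X$ of dimension $\ge2$ is an equivalence or lies in $S$, then $\mathrm{Loc}_SX$ is a quasi-$(\omega,1)$-category.*

*Proof.* A $k$-cell of $S$ contributes at most $3\cdot2^r$ generators in dimension $k+r$, and none below dimension $k$. This gives the first two claims. For the third, choose inverses and invertors in the codomain, one stage at a time.

For the last claim, the cells in $S$ and all the attached invertors form a family with the property in 1.2, so they are equivalences. By Proposition 1.3, so are the attached inverses. Every non-identity $k$-cell of a free ω-category is a composite of whiskered $k$-dimensional generators, and we conclude by the same proposition. ∎

### 2.2. Unfolding

The following construction is used for monoids in [LM09] and for slices in [Gue21]. We include a proof of the properties that we need.

**2.3** (Unfolding). Let $C$ be a small category and $\Phi\colon C\to\mathbf{Set}$ a functor, with category of elements $\int\Phi$. Given a functor $X\to C$, written $x\mapsto\bar x$, we let
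$$UX=X\times_C\textstyle\int\Phi .$$
Its cells are the pairs $(x,u)$ with $u\in\Phi(s_0\bar x)$.

**Lemma 2.4 —** *The functor $U$ preserves colimits and cofibrant objects. If $X$ is free, then $UX$ is free on the pairs $(x,u)$ with $x$ a generator. If $C$ is a groupoid, then $UX\to ULX$ exhibits $ULX$ as $LUX$.*

*Proof.* Given an ω-category $Z$, we define $RZ$ over $C$. Its objects are pairs $(c,\varphi)$ with $\varphi\colon\Phi(c)\to Z_0$, and
$$RZ\big((c,\varphi),(c',\varphi')\big)=\coprod_{h\colon c\to c'}\ \prod_{u\in\Phi(c)}Z\big(\varphi(u),\varphi'(\Phi(h)u)\big).$$
The 0-composite of $(h,z)$ and $(h',z')$ lies over $hh'$ and has components $z_u\,z'_{\Phi(h)u}$. A functor $X\to RZ$ over $C$ is precisely a functor $UX\to Z$. Thus $U$ is a left adjoint.

For a globe $D^k$ over $C$, with 0-source over $c$, the ω-category $UD^k$ is obtained from $U\partial D^k$ by attaching one $k$-cell for each element of $\Phi(c)$. This proves the claims on free and cofibrant objects.

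If $C$ is a groupoid, then each $\Phi(h)$ is a bijection, so both $U$ and $R$ preserve ω-groupoids. For an ω-groupoid $Z$, we obtain
$$\mathrm{Hom}(ULX,Z)\cong\mathrm{Hom}_C(LX,RZ)\cong\mathrm{Hom}_C(X,RZ)\cong\mathrm{Hom}(UX,Z).\qquad∎$$

## 3. Strictification of inverses

### 3.1. Quasi-groupoids

**3.1** (Reduced ω-category). We call $X$ *reduced* if it has exactly one 1-cell. By the Eckmann–Hilton argument, each $X_k$ is then a commutative monoid under $*_0$, which we write as $+$. Sources, targets and identities are homomorphisms.

If $t_jx=s_jy=b$, then interchange gives
$$(x*_jy)+b=(x+b)*_j(b+y)=x+y.\tag{1}$$

Let $G_k$ be the group completion of $X_k$. With the induced sources and targets, and with $x*_jy=x+y-t_jx$, these groups form an ω-groupoid $G$. By (1), the canonical maps form a functor $X\to G$.

This functor exhibits $G$ as $LX$. Indeed, a functor from $X$ to an ω-groupoid lands among the cells whose 1-source and 1-target are the identity of a fixed object. In each dimension, these form an abelian group under $*_0$. So the functor extends uniquely to homomorphisms on the $G_k$, and these preserve all compositions by (1).

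**Lemma 3.2 —** *Let $X$ be a reduced quasi-groupoid, let $c\in X_j$, and let $r\ge\max(j,1)$. Let $u,v$ be parallel $(r-1)$-cells. For every $r$-cell*
$$x\colon u+s_{r-1}c\to v+t_{r-1}c,$$
*there is a cell $z\colon u\to v$ such that $z+c\simeq x$.*

*Proof.* We proceed by induction on $j$. If $j\le1$, then $c=0$ and we take $z=x$.

Let $j\ge2$. Put $c'=s_{j-1}c$ and $b=t_{j-1}v$. The $j$-cell $e=b+c$ is an equivalence. For every cell $z$ with $t_{j-1}z=b$, interchange gives
$$z+c=(z*_{j-1}b)+(c'*_{j-1}c)=(z+c')*_{j-1}e.\tag{2}$$

If $r=j$, then $x$ and $e$ have the same target. If $r>j$, then by (2) the cell $x$ goes from $(u+c')*_{j-1}e$ to $(v+c')*_{j-1}e$. In both cases, division yields $w\colon u+c'\to v+c'$ with $w*_{j-1}e\simeq x$.

The inductive hypothesis for $c'$ yields $z\colon u\to v$ with $z+c'\simeq w$. By (2), we have $z+c\simeq x$. ∎

**Proposition 3.3 —** *If $X$ is a reduced quasi-groupoid, then $X\to G$ is a weak equivalence.*

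*Proof.* There is nothing to check in dimensions 0 and 1. Let $r\ge2$, let $u,v$ be parallel $(r-1)$-cells of $X$, and let $\xi$ be an $r$-cell of $G$ between their images.

Write $\xi=x-c$ with $x,c\in X_r$. The equations
$$s_{r-1}x=u+s_{r-1}c,\qquad t_{r-1}x=v+t_{r-1}c$$
hold in $G$. After adding a suitable $(r-1)$-cell to both $x$ and $c$, they hold in $X$. Lemma 3.2 gives $z\colon u\to v$ with $z+c\simeq x$. Subtracting $c$ from the witnessing cell shows that $z\simeq\xi$ in $G$. ∎

We call a quasi-groupoid $X$ *simply connected* if it is non-empty and $\tau_1X$ has exactly one arrow between any two objects.

**Lemma 3.4 —** *Every simply connected quasi-groupoid $X$ receives a weak equivalence from a free reduced quasi-groupoid.*

*Proof.* Fix an object $o$. Let $X^o\subseteq X$ consist of the cells whose 1-source and 1-target are the identity of $o$. This is a reduced quasi-groupoid.

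Every object of $X$ is equivalent to $o$, and every 1-cell $o\to o$ is equivalent to the identity. Moreover, $X^o$ contains all cells of dimension $\ge2$ between its own cells. So the inclusion is a weak equivalence.

Attach cells of dimension $\ge2$ to the point to obtain a trivial fibration $X'\to X^o$. Then $X'$ is free and reduced, and it is a quasi-groupoid by Remark 1.7. ∎

**Theorem 3.5 —** *If $X$ is a cofibrant quasi-groupoid, then $X\to LX$ is a weak equivalence. Consequently, the inclusion of ω-groupoids into quasi-groupoids induces an equivalence between their localisations at the weak equivalences.*

*Proof.* First, suppose that $X$ is simply connected, and take $X'\to X$ as in Lemma 3.4. Then $LX'\to LX$ is a weak equivalence by Theorem 1.6, and $X'\to LX'$ is one by Proposition 3.3. We conclude by 2-out-of-3.

In general, let $C=\tau_1X$, which is a groupoid. For an object $o$, unfold along $\Phi=C(o,-)$. The hom ω-category of $UX$ from $(p,u)$ to $(q,v)$ is the connected component of $X(p,q)$ lying over $u^{-1}v$. Hence $UX$ is a simply connected quasi-groupoid, and it is cofibrant by Lemma 2.4. By the same lemma and the first case, $UX\to ULX$ is a weak equivalence.

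Take $o=p$, let $u$ be the identity, and let $v$ vary. We find that $X(p,q)\to LX(p,q)$ is a weak equivalence over each arrow of $C(p,q)$. Since $X\to LX$ is bijective on objects, it is a weak equivalence.

Finally, let $QZ\to Z$ be a functorial cofibrant replacement by trivial fibrations. If $Z$ is a quasi-groupoid, then so is $QZ$. The natural weak equivalences $Z\leftarrow QZ\to LQZ$ show that $LQ$ is a homotopy inverse of the inclusion. ∎

### 3.2. An obstruction in dimension three

**Lemma 3.6 —** *In an ω-category, let $e\colon p\to p$ be a 1-cell admitting an invertible 2-cell $\kappa\colon e\to1_p$. Let $h$ be a 3-cell with $s_1h=t_1h=e$. For every 1-cell $y$ with target $p$ and every 2-cell $\delta\colon ye\to ye$,*
$$(yh)*_1\delta=\delta*_1(yh).$$

*Proof.* The cell $h'=\kappa^{-1}*_1h*_1\kappa$ has 1-source and 1-target $1_p$. Decomposing $\kappa*_0h'$ in two ways gives
$$(eh')*_1\kappa=\kappa*_1h'=h*_1\kappa .$$
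Hence $h=eh'$. The two sides of the claimed equation are then the two decompositions of $\delta*_0h'$. ∎

**3.7** (Test diagram). A *test diagram* consists of

- 1-cells $y\colon i\to p$, $b\colon p\to q$ and $a\colon q\to p$;
- 2-cells $\kappa\colon ba\to1_p$, $c\colon a\to a$ and $d\colon yb\to yb$;
- a 3-cell $h\colon bc\to1_{ba}$.

Test diagrams are the functors out of a free ω-category $T$ with finitely many generators. Each determines 3-cells
$$\alpha=(yh)*_1(da),\qquad\alpha'=(da)*_1(yh).$$
By interchange, both have source $d*_0c$, and both have target $da$. By Lemma 3.6, we have $\alpha=\alpha'$ whenever $\kappa$ is invertible.

**Proposition 3.8 —** *There is a 3-category $Z$ which is a quasi-$(\omega,1)$-category and contains a test diagram with $\alpha\ne\alpha'$.*

*Proof.* Consider three small 2-categories:

- $i$ is the terminal 2-category;
- $p$ consists of the finite groupoids on hereditarily finite sets, with functors and natural transformations;
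- $q$ consists of such groupoids equipped with a strict involution, with equivariant functors and equivariant natural transformations.

Let $Z$ have these three objects and all 2-functors between them. Its 2-cells are the 2-natural transformations which have a 2-natural inverse up to invertible modifications. Its 3-cells are the invertible modifications. This is a 3-category and a quasi-$(\omega,1)$-category.

Let $E$ be the groupoid with set of objects $\mathbb Z/2$ and exactly one arrow between any two objects. Let $\sigma$ be the involution of $E$ exchanging the objects. Let $B$ be the group $\mathbb Z/2$, seen as a groupoid with one object. We define a test diagram as follows.

- The 2-functor $y$ picks out $B$. The 2-functor $b$ sends $V$ to $V\times E$ with the involution $1\times\sigma$. The 2-functor $a$ forgets the involution.
- The transformation $\kappa$ is the projection $V\times E\to V$. The inclusion of $V\times\{0\}$ is a 2-natural inverse up to an invertible modification, so $\kappa$ lies in $Z$.
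- The component of $c$ at a groupoid with involution is that involution.
- The 2-cell $d$ is the equivariant automorphism of $B\times E$ which fixes objects and acts on arrows by
$$(g,\ \varepsilon\to\varepsilon')\mapsto(g+\varepsilon+\varepsilon',\ \varepsilon\to\varepsilon').$$
- The modification $h$ is induced by the unique natural isomorphism $\sigma\cong1_E$.

The component of $yh$ at the object $\varepsilon$ of $B\times E$ is $(0,\ \varepsilon+1\to\varepsilon)$. Since $d$ fixes objects, this is also the component of $\alpha'$. The component of $\alpha$ is its image under $d$, which is $(1,\ \varepsilon+1\to\varepsilon)$. ∎

Let $\Sigma X$ denote the ω-category with two objects $0$ and $1$, with $\Sigma X(0,1)=X$, and with no other non-identity cells.

**Theorem 3.9 —** *For every $m\ge1$, the $(m+2)$-category $\Sigma^{m-1}Z$ is a quasi-$(\omega,m)$-category which is not weakly equivalent to any $(\omega,m)$-category.*

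*Proof.* It is a quasi-$(\omega,m)$-category because $Z$ is a quasi-$(\omega,1)$-category. Suppose that it is weakly equivalent to an $(\omega,m)$-category. Since all objects are fibrant, a cofibrant replacement of $\Sigma^{m-1}Z$ admits a weak equivalence to that $(\omega,m)$-category. Passing $m-1$ times to hom ω-categories, we obtain a span
$$Z\longleftarrow Q\longrightarrow Y.$$
Here the left leg is a trivial fibration, the right leg is a weak equivalence, and $Y$ is an $(\omega,1)$-category.

Since $T$ is free, the test diagram of Proposition 3.8 lifts to $Q$. The image of $\kappa$ in $Y$ is invertible, so the parallel cells $\alpha$ and $\alpha'$ have the same image in $Y$. By Theorem 1.6, we have $\alpha\simeq\alpha'$ in $Q$, and hence in $Z$. As $Z$ is a 3-category, this means $\alpha=\alpha'$ in $Z$, a contradiction. ∎

*Proof of Theorem A.* In an $n$-category, an $n$-cell which is an equivalence is invertible. This settles the case $n\le m+1$. The remaining cases are Theorem 3.5 and Theorem 3.9. ∎

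**Corollary 3.10 —** *Let $S=\{\kappa,c,d,h\}$. No functor $\mathrm{Loc}_ST\to L_1T$ under $T$ is a weak equivalence.*

*Proof.* Such a functor identifies $\alpha$ and $\alpha'$. By Lemma 2.2, the test diagram in $Z$ extends to $\mathrm{Loc}_ST$, so $\alpha\not\simeq\alpha'$ in $\mathrm{Loc}_ST$. ∎

## 4. Resolutions of finite type

Throughout this section, $C$ is a small category. A *resolution* of $C$ is a trivial fibration $X\to C$ which is the identity on objects, with $X$ free.

### 4.1. Difference classes

**4.1** (Difference class). Let $H$ be an ω-category and $n\ge1$. Parallel $n$-cells $g,g'$ determine a functor $\partial D^{n+1}\to H$. The difference of the two top generators of $\partial D^{n+1}$ is a cycle. We let
$$\Delta(g,g')\in H_n^{\mathrm{pol}}(H)$$
be the image of its class.

**Lemma 4.2 —** *Difference classes have the following properties.*

1. *$\Delta(g,g'')=\Delta(g,g')+\Delta(g',g'')$. In particular, $\Delta(g,g)=0$.*
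2. *$\Delta(g*_jh,\ g'*_jh')=\Delta(g,g')+\Delta(h,h')$ for all $j<n$.*
3. *If there is a cell $g\to g'$, then $\Delta(g,g')=0$.*
4. *If $H$ is a simply connected quasi-groupoid and $\Delta(g,g')=0$, then $g\simeq g'$.*

*Proof.* By naturality, it suffices to prove the first three claims in the universal cases. These are three parallel cells, two copies of $\partial D^{n+1}$ glued along $D^j$, and $D^{n+1}$. All are free, so the claims can be read off in $\lambda$.

For the last claim, we may lift $g,g'$ along a trivial fibration and assume that $H$ is cofibrant. The weak equivalence of Lemma 3.4 then has a homotopy inverse. Composing it with the one of Proposition 3.3 gives a weak equivalence $f\colon H\to G$, with $G$ as in 3.1.

By hypothesis, $[g']-[g]=\sum_in_i\,\partial[z_i]$ in $\lambda H$, for some $(n+1)$-cells $z_i$ and integers $n_i$. The assignment $x\mapsto fx-s_{n-1}fx$ turns composites of $n$-cells into sums, so it factors through $\lambda_nH$. Applying it gives
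$$fg'-fg=\sum_in_i\,(t_nfz_i-s_nfz_i).$$
Thus $fg+\sum_in_i(fz_i-s_nfz_i)$ is a cell from $fg$ to $fg'$ in the ω-groupoid $G$. Since $f$ reflects $\simeq$, we have $g\simeq g'$. ∎

### 4.2. A Hurewicz theorem

**4.3** (Natural systems). A *natural system* on $C$ is a functor from the twisted arrow category of $C$ to abelian groups. It assigns a group to each arrow $w$, and a homomorphism to each passage from $w$ to $fwg$. It is *free* if it is a sum of linearised representables.

The category $C$ is *of type $\mathrm{FP}_\infty$* if the constant natural system $\mathbb Z$ has a resolution by finitely generated projectives [GM12].

**4.4** (The complex of a free ω-category). For an arrow $w$ of $C$, let $C_w$ be its category of factorisations. The objects are pairs $(f,g)$ with $fg=w$. An arrow $(f,g)\to(f',g')$ is an $h$ with $fh=f'$ and $hg'=g$. There is an initial object $o=(1,w)$ and a terminal object $t=(w,1)$.

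Let $X$ be free, and let $X\to C$ be the identity on objects. Put
$$X_w=X\times_CC_w,\qquad FX(w)=\lambda(X_w).$$
The category $C_w$ is a slice of a coslice of $C$. So by Lemma 2.4 and its dual, $X_w$ is free on the triples $(f,x,g)$, where $x$ is a generator and $f\bar xg=w$. It follows that $FX$ is a complex of free natural systems, augmented over $\mathbb Z$, with one summand for each generator of $X$.

If $X$ is a resolution of $C$, then each $X_w$ is a resolution of $C_w$, whose nerve is contractible. By Theorem 1.9, $FX$ is then a resolution of $\mathbb Z$.

A cell $g$ of $X$ of positive dimension over $w$ is the same as a cell of $X_w$ from $o$ to $t$. So it has a class $[g]$ in $FX(w)$.

**Proposition 4.5 —** *Let $X$ be a free quasi-$(\omega,1)$-category, and let $X\to C$ be the identity on objects and $k$-connected, with $k\ge3$.*

1. *The sequence $F_kX\to\dots\to F_0X\to\mathbb Z\to0$ is exact.*
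2. *The kernel of $F_kX\to F_{k-1}X$ is generated by the elements $[g']-[g]$, where $g,g'$ are parallel $k$-cells.*
3. *If $g,g'$ are parallel $k$-cells and $[g']-[g]$ is a boundary in $FX$, then $g\simeq g'$.*

*Proof.* Attach cells of dimension $>k$ to $X$ to obtain a resolution $X^+$ of $C$. The complexes $FX$ and $FX^+$ agree in degrees $\le k$, and $FX^+$ is a resolution of $\mathbb Z$. This proves the first claim. It also shows that the kernel in the second claim is generated by the boundaries of the $(k+1)$-dimensional generators of $X^+$, which have the stated form.

For the third claim, let $g,g'$ lie over $w$. Put $Y=X_w$, $Y^+=X^+_w$ and $H=Y(o,t)$. Since $X\to C$ is 3-connected, $H$ is a simply connected quasi-groupoid. The $k$-cells of $Y$ from $o$ to $t$ are the $(k-1)$-cells of $H$. Let $A=H^{\mathrm{pol}}_{k-1}(H)$.

*Difference classes in $Y$.* Let $x,x'$ be parallel $k$-cells of $Y$, with 0-source $p$ and 0-target $q$. Choose 1-cells $l\colon o\to p$ and $r\colon q\to t$ of $Y$, and put
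$$D(x,x')=\Delta(lxr,\ lx'r)\in A.$$

This does not depend on the choices. Another choice $l'$ has the same image as $l$ in $C_w$, because $o$ is initial. So there is a 2-cell $\beta\colon l\to l'$. By interchange,
$$(lxr)*_1\big(\beta\,(t_1x)\,r\big)=\big(\beta\,(s_1x)\,r\big)*_1(l'xr).$$
The same equation holds for $x'$, with the same two whiskering cells. By Lemma 4.2, $l$ and $l'$ give the same class. The argument for $r$ is dual.

Next, for every $j<k$, we have
$$D(x*_jy,\ x'*_jy')=D(x,x')+D(y,y').\tag{3}$$
For $j\ge1$, this is Lemma 4.2, since whiskering by $l$ and $r$ is a functor. For $j=0$, write
$$xy=\big(x\,(s_1y)\big)*_1\big((t_1x)\,y\big),$$
and likewise for $x'y'$. Then apply the case $j=1$ and the independence of the choices.

*A cocycle on $Y^+$.* The ω-categories $Y$ and $Y^+$ have the same $k$-cells. So for a $(k+1)$-cell $z$ of $Y^+$, we may define
$$\varphi(z)=D(s_kz,\ t_kz).$$
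By (3) and the first part of Lemma 4.2, $\varphi$ turns all composites into sums. Hence it defines a homomorphism $\lambda_{k+1}Y^+\to A$.

This homomorphism vanishes on boundaries, because it takes equal values on parallel cells. As $\lambda Y^+$ is exact in positive degrees, it vanishes on all cycles. By the third part of Lemma 4.2, it also vanishes on the image of $\lambda_{k+1}Y$.

*Conclusion.* Suppose that $[g']-[g]=\partial\xi$ with $\xi\in\lambda_{k+1}Y$. Since $Y^+\to C_w$ is a trivial fibration, there is a cell $z\colon g\to g'$ in $Y^+$. Then $[z]-\xi$ is a cycle, so
$$\Delta(g,g')=\varphi(z)=\varphi(\xi)=0.$$
By the last part of Lemma 4.2, we have $g\simeq g'$. ∎

### 4.3. The finiteness theorem

**4.6** (Finite derivation type). For a 2-polygraph $P$, let $P^*$ be the free 2-category on $P$, and let $P^\top$ be obtained from it by making the 2-cells invertible. A *homotopy basis* is a set of parallel pairs of 2-cells of $P^\top$ whose identification makes all parallel 2-cells equal.

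The category $C$ has *finite derivation type* if it is presented by a finite 2-polygraph which admits a finite homotopy basis [SOK94, GM12].

**Theorem 4.7 —** *The following are equivalent:*

- (a) *$C$ has a resolution of finite type;*
- (b) *$C$ has finite derivation type and is of type $\mathrm{FP}_\infty$.*

*Proof.* Let $X$ be a resolution of finite type. By 4.4, the complex $FX$ shows that $C$ is of type $\mathrm{FP}_\infty$. The generators of dimension $\le2$ form a finite presentation $P$ of $C$. The 2-category $\tau_2X$ is the quotient of $P^*$ by the 3-dimensional generators. Its 2-cells are invertible, so it is also the quotient of $P^\top$ by those generators. Since its parallel 2-cells are equal, the 3-dimensional generators form a finite homotopy basis.

Conversely, assume (b). We construct a sequence $X^3\subseteq X^4\subseteq\cdots$ of free quasi-$(\omega,1)$-categories of finite type over $C$. Each $X^k\to C$ will be $k$-connected, and $X^{k+1}$ will be obtained from $X^k$ by attaching cells of dimension $>k$.

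*The first stage.* Let $P$ be a finite presentation with a finite homotopy basis. Let $X^2$ be the localisation of $P^*$ at its 2-dimensional generators. A functor from $X^2$ to a 2-category is the same as a functor from $P^*$ which makes those generators invertible. Hence $\tau_2X^2=P^\top$.

Lift each pair in the homotopy basis to a parallel pair of 2-cells of $X^2$, and attach a 3-cell between them. Let $X^3$ be the localisation at these 3-cells. By Lemma 2.2, it is a quasi-$(\omega,1)$-category of finite type.

Now $\tau_2X^3$ is the quotient of $P^\top$ by the homotopy basis. So 1-cells of $X^3$ with the same image in $C$ are joined by a 2-cell. Parallel 2-cells are joined by a zigzag of 3-cells. As these are equivalences, they are joined by a single 3-cell. Thus $X^3\to C$ is 3-connected.

*The inductive step.* Suppose that $X^k$ has been constructed. By Proposition 4.5, the terms of $FX^k$ in degrees $\le k$ form a partial resolution of $\mathbb Z$ by finitely generated free natural systems. Since $C$ is of type $\mathrm{FP}_\infty$, Schanuel's lemma [Bro82, Chapter VIII, Section 4] shows that
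$$K=\ker(F_kX^k\to F_{k-1}X^k)$$
is finitely generated. By the second part of Proposition 4.5, it is generated by finitely many elements $[g_i']-[g_i]$, with $g_i,g_i'$ parallel $k$-cells.

Attach a cell $g_i\to g_i'$ for each $i$, and let $X^{k+1}$ be the localisation at these cells. By Lemma 2.2, it is a quasi-$(\omega,1)$-category of finite type with the same $k$-cells as $X^k$. In particular, it is $k$-connected over $C$, and the $k$-cycles of $FX^{k+1}$ are again $K$.

All these cycles are now boundaries. By the third part of Proposition 4.5, any two parallel $k$-cells of $X^{k+1}$ are joined by a $(k+1)$-cell. So $X^{k+1}\to C$ is $(k+1)$-connected.

*The colimit.* Let $X$ be the union of the $X^k$. For $k\ge3$, it has the same generators as $X^k$ in dimensions $\le k$. Hence it has finite type, and $X\to C$ is $k$-connected for all $k$. ∎

**Corollary 4.8 —** *Every category, and in particular every monoid, with a finite convergent presentation has a resolution of finite type.*

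*Proof.* Such a category has finite derivation type and is of type $\mathrm{FP}_\infty$. The first fact is Squier's theorem [SOK94], and both are proved for categories in [GM12, Sections 4 and 5]. We conclude by Theorem 4.7. ∎

This completes the proof of Theorem B.

*Comment 4.9 —* For a group, natural systems amount to modules. For a finitely presented group, finite derivation type is equivalent to type $\mathrm{FP}_3$ [CO96]. So a group has a resolution of finite type exactly when it is finitely presented and of type $\mathrm{FP}_\infty$ in the usual sense.

## 5. Outlook and conjectures

Theorem A leaves open which individual quasi-$(\omega,1)$-categories admit strict inverses. The example of Proposition 3.8 has two features that seem essential, and we propose a conjecture for each. We have no proof of either.

First, the 2-cell $d$ is a non-trivial loop in a hom ω-category. Proposition 4.5 suggests that, without such loops, the homotopy theory is controlled by linear data.

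**Conjecture 5.1 —** *Let $X$ be a cofibrant quasi-$(\omega,1)$-category whose hom ω-categories have simply connected components. Then $X\to L_1X$ is a weak equivalence.*

Second, the 1-cells $b$ and $a$ are inverse to each other on one side only. Theorem 3.5 shows that no obstruction remains when all 1-cells are equivalences. We expect that it suffices to exclude one-sided inverses.

**Conjecture 5.2 —** *Let $X$ be a cofibrant quasi-$(\omega,1)$-category such that every split monomorphism in $\tau_1X$ is invertible. Then $X\to L_1X$ is a weak equivalence.*
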